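\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1 \rangle}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of sharp local existence and nonlinear smoothing]{A short proof of sharp local existence and nonlinear smoothing for higher-order nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study dispersive equations on $\R^d$ with a monomial nonlinearity of order $k$. Correia and Leite showed that a frequency-restricted estimate at one order and in one dimension yields subcritical local well-posedness, with an explicit nonlinear smoothing, at all higher orders and dimensions. We give a short, self-contained proof of their induction theorems, under a weaker hypothesis, and of their results for the generalized Korteweg-de Vries, Zakharov-Kuznetsov and nonlinear Schr\"odinger equations. Everything passes through one multilinear bound, in which the resonance function is confined to a window of unit size. The three case analyses behind the applications are replaced by a single inequality for two free waves.
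\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and motivation}
This paper is concerned with the Cauchy problem
\begin{equation}\label{eq:main}
\partial_tv+iL(D)v=\cN[v],\qquad v(0)=v_0\in H^s(\R^d).
\end{equation}
Here $D=\nabla/i$, and the symbol $L$ is real, homogeneous of degree $\ell$ and smooth away from the origin. The nonlinearity has order $k$ in $(v,\bar v)$ and loses $n\ge0$ derivatives. The models to keep in mind are
\begin{align}
\partial_tv+\partial_x^3v&=\partial_x(v^k),\tag{gKdV}\label{gkdv}\\
\partial_tv+\partial_{x_1}\Delta v&=\partial_{x_1}(v^k),\tag{gZK}\label{gzk}\\
i\partial_tv+\Delta v&=\pm v^{k'}\bar v^{k-k'},\qquad 0\le k'\le k.\tag{NLS}\label{nls}
\end{align}

The first question about \eqref{eq:main} is whether it is locally well-posed for every $s$ above the scaling exponent
\[
s_c(k,d)=\frac d2-\frac{\ell-n}{k-1}.
\]
The second is whether the flow has a \emph{nonlinear smoothing of order $\epsilon$}, meaning that $v(t)-e^{-itL(D)}v_0$ is continuous with values in $H^{s+\epsilon}$. Effects of this kind go back to Bona and Saut \cite{BS}. When $k\ge3$ and the flow is analytic for all $s>s_c$, a conjecture of Correia, Oliveira and Silva \cite{COS} predicts every order below
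\[
\epsilon_c(k,d,s)=\min\{(k-1)(s-s_c(k,d)),\ \ell-n-1\}.
\]
We call $(s,\epsilon)$ \emph{admissible} if $s>s_c$ and $\epsilon<\epsilon_c$. This is an open condition. As is implicit in the conjecture, we take $\ell>n+1$, so that $\epsilon_c>0$ for $s>s_c$.

Correia and Leite \cite{CL} answered both questions by induction: a suitable \emph{frequency-restricted estimate} for $(k_0,d_0)$ settles them for all $k\ge k_0$ and $d\ge d_0$. They then verified the base case for each of the three models. We know of no other proof of these theorems, and later work on nonlinear smoothing \cite{BC,BCS} uses the same techniques. Our purpose is to give a simpler proof of both the induction and the applications.

\subsection{Applications}
We start with the concrete statements, which are Theorems 1.1 and 1.3--1.5 of \cite{CL}. In all of them $\ell-n=2$.

\medskip
For \eqref{gkdv} with $k\ge5$, well-posedness is due to Kenig, Ponce and Vega \cite{KPV}. The smoothing was obtained in \cite{CL} from a quintic base case, whose proof has five cases and several subcases.

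\begin{thm}\label{thm:gkdv}
Let $k\ge5$ and $s>\frac12-\frac2{k-1}$. Then \eqref{gkdv} is locally well-posed in $H^s(\R)$, with nonlinear smoothing of every order
\[
\epsilon<\min\{(k-1)(s-\tfrac12)+2,\ 1\}.
\]
\end{thm}

For \eqref{gzk}, sharp well-posedness results were proved by Ribaud and Vento \cite{RV}, Gr\"unrock \cite{G1,G2} and Linares and Ramos \cite{LR}, among others, and the cubic smoothing estimate is in \cite{COS}. In \cite{CL}, the planar equation is symmetrized and reduced to \eqref{gkdv}, while $d\ge3$ needs a separate argument based on Morse's splitting lemma.

\begin{thm}\label{thm:gzk}
Let $d=2$ and $k\ge5$, or $d\ge3$ and $k\ge3$. If $s>\frac d2-\frac2{k-1}$, then \eqref{gzk} is locally well-posed in $H^s(\R^d)$, with nonlinear smoothing of every order
\[
\epsilon<\min\{(k-1)(s-\tfrac d2)+2,\ 1\}.
\]
\end{thm}

For \eqref{nls}, which includes $\pm|v|^{k-1}v$ with $k$ odd, well-posedness is classical \cite{CW}. Bourgain \cite{B} derived nonlinear smoothing for the planar cubic equation from a bilinear refinement of the Strichartz estimate; see also Keraani and Vargas \cite{KV}. The range below was reached for the cubic and quintic equations in \cite{COS}.

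\begin{thm}\label{thm:nls}
Let $d\ge2$, $k\ge3$ and $s>\frac d2-\frac2{k-1}$. Then \eqref{nls} is locally well-posed in $H^s(\R^d)$, with nonlinear smoothing of every order
\[
\epsilon<\min\{(k-1)(s-\tfrac d2)+2,\ 1\}.
\]
\end{thm}

\subsection{Statement of the abstract results}
For $1\le j\le k$, put $\iota_j=-1$ if the $j$-th factor of the nonlinearity is conjugated and $\iota_j=1$ otherwise. The output frequency is $\xi_0$, with $\iota_0=-1$. For $\sigma\in\R^d$, define
\[
\Gamma^\sigma=\Big\{(\xi_0,\dots,\xi_k):\ \sum_{j=0}^k\iota_j\xi_j=\sigma,\quad |\sigma|\lesssim\min_{j\ge1}|\xi_j|\Big\},
\qquad \Phi=\sum_{j=0}^k\iota_jL(\xi_j).
\]
The implicit constant is fixed and large, and $\Gamma^\sigma$ carries Lebesgue measure in any $k$ of the variables. Writing $z^{(1)}=z$ and $z^{(-1)}=\bar z$, we suppose that $\cN[v]=\cN[v,\dots,v]$, where
\[
\int\cN[u_1,\dots,u_k]\,\bar u_0\,dx=\int_{\Gamma^0}m(\xi_0,\dots,\xi_k)\prod_{j=0}^k\hat u_j(\xi_j)^{(\iota_j)}.
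\]

Let $\|u\|_{X^{s,b}}=\|e^{itL(D)}u\|_{H^b_tH^s_x}$. As in \cite{CL}, the goal is
\begin{equation}\label{eq:multi}
\|\cN[u_1,\dots,u_k]\|_{X^{s+\epsilon,b'}}\lesssim\prod_{j=1}^k\|u_j\|_{X^{s,b}}
\quad\text{for some } b>\tfrac12,\ \ b-1<b'<0.
\end{equation}
For such $b,b'$, the Duhamel operator, smoothly cut off to $|t|\lesssim T\le1$, maps $X^{s,b'}$ to $X^{s,b}\subset C_tH^s$ with norm $O(T^{1-b+b'})$, for every $s$ \cite[Lemma 2.1]{GTV}. Thus \eqref{eq:multi} with $\epsilon\ge0$ gives local well-posedness in $H^s$, by contraction, and smoothing of order $\epsilon$. The kernel associated with \eqref{eq:multi} is
\[
K_{s,\epsilon}=\frac{|m|\,\jap{\xi_0}^{s+\epsilon}}{\prod_{j=1}^k\jap{\xi_j}^{s}}.
\]

We first recall the hypothesis of \cite{CL}. The equation has \emph{property} (F) if, for each admissible pair, frequency space splits into finitely many regions, on each of which $K_{s,\epsilon}=(\cM_1\cM_2)^{1/2}$ with $\cM_1,\cM_2\ge0$ and
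\begin{equation}\label{F}\tag{F}
\sup_{\alpha,\,\xi_{j\in A}}\int_{\Gamma^\sigma}\cM_1\one_{|\Phi-\alpha|<M}\,d\xi_{j\notin A}
+\sup_{\alpha,\,\xi_{j\notin A}}\int_{\Gamma^\sigma}\cM_2\one_{|\Phi-\alpha|<M}\,d\xi_{j\in A}\lesssim M^{\theta}
\end{equation}
for $\sigma=0$ and all $M\ge1$. Here $\theta<1$, and the set $\emptyset\ne A\subsetneq\{0,\dots,k\}$ may depend on the region.

We work with a condition that involves no $A$, $\cM_1$, $\cM_2$ or $M$. The equation has \emph{property} (W) if, for each admissible pair, the \emph{window estimate}
\begin{equation}\label{W}\tag{W}
\sup_{\alpha\in\R}\int_{\Gamma^\sigma}K_{s,\epsilon}\,\one_{|\Phi-\alpha|<1}\prod_{j=0}^kf_j(\xi_j)\lesssim\prod_{j=0}^k\|f_j\|_{L^2},\qquad f_j\ge0,
\end{equation}
holds for $\sigma=0$. Either property is called \emph{flexible} if its estimate holds uniformly in $\sigma$. The flexible frequency-restricted estimates of \cite{CL} are the case of flexible (F) in which $\cM_1$ and $\cM_2$ are $|m|$ times powers of the $\jap{\xi_j}$.

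\begin{lem}\label{lem:reduction}
Property \eqref{F} implies \eqref{W}, and likewise for the flexible versions. Property \eqref{W} implies \eqref{eq:multi} for every admissible pair. It therefore implies local well-posedness for all $s>s_c$, with nonlinear smoothing of every order $\epsilon<\epsilon_c$.
\end{lem}

In both inductions, objects attached to the smaller problem carry the sign $\flat$. For $2\le k_0<k$, a \emph{$k_0$-descent} of \eqref{eq:main} is an equation of order $k_0$, with the same $L$ and $n$, obtained by keeping $k_0$ of the inputs together with their signs. Following \cite{CL}, its multiplier $m^\flat$ is assumed to satisfy $|m|\lesssim|m^\flat|$ wherever the inputs kept are the $k_0$ largest.

\begin{thm}[Induction in $k$]\label{thm:k}
If every $k_0$-descent has the flexible property \eqref{W}, then \eqref{eq:main} has property \eqref{W}. The same is true with \eqref{F} in place of \eqref{W}. In both cases, \eqref{eq:main} is locally well-posed for $s>s_c(k,d)$, with nonlinear smoothing of every order $\epsilon<\epsilon_c(k,d,s)$.
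\end{thm}

To compare dimensions $d_0\le d$, assume, again as in \cite{CL}, that $L(\xi)=\sum_{i=1}^dL_0(\xi^i)$ and that $m$ depends only on the output frequency. Assume also that $|m(\xi)|\lesssim|m^\flat(\eta)|$, where $\eta\in\R^{d_0}$ consists of the $d_0$ largest coordinates of $\xi$. The $d_0$-dimensional equation has multiplier $m^\flat$ and symbol $\sum_{i=1}^{d_0}L_0(\eta^i)$.

\begin{thm}[Induction in $d$]\label{thm:d}
Suppose that $s_c(k,d_0)\ge0$ and that the $d_0$-dimensional equation has property \eqref{W} or \eqref{F}. Then \eqref{eq:main} has property \eqref{W}. Hence \eqref{eq:multi} holds for all admissible pairs, and \eqref{eq:main} is locally well-posed for $s>s_c(k,d)$, with nonlinear smoothing of every order $\epsilon<\epsilon_c(k,d,s)$.
\end{thm}

These statements contain Theorems 1.11 and 1.12 of \cite{CL}. The main advantage of \eqref{W} is that it can be checked in physical space, where $\alpha$, $\sigma$ and the conjugates disappear on taking absolute values. This gives all the base cases at once.

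\begin{thm}[Base case]\label{thm:base}
Suppose that $\nabla L(\xi)\ne0$ for $\xi\ne0$, that $|m|\lesssim\jap{\xi_0}^n$ and that $s_c(k,d)\ge0$. Suppose also that either
\[
k\ge5,\qquad\text{or}\qquad k\ge3\ \text{ and }\ \rank D^2L(\xi)\ge2\ \text{ for all }\xi\ne0.
\]
Then \eqref{eq:main} has the flexible property \eqref{W}.
\end{thm}

\begin{nb}[Comparison with \cite{CL}]
The idea of freezing the extra frequencies, and the two choices of the exponent $\tilde s$ in Section \ref{sec:ind}, are those of Correia and Leite. What changes is the quantity being propagated. Their proof quotes the interpolation lemma \cite[Lemma 2]{COS} for the induction in $k$, and reruns its proof with parameters for the induction in $d$. For \eqref{W}, each induction is one pointwise inequality followed by Fubini's theorem, and time enters only once, in Lemma \ref{lem:reduction}.

The larger saving is in the base cases. Theorem \ref{thm:base} replaces Sections 3--5 of \cite{CL}. We never locate the critical points of $\Phi$, use Morse's lemma, distinguish sign patterns or exclude special values of $\sigma$ as in \cite[Remark 2.2]{CL}. Those steps serve to verify \eqref{F} for the three models, which we bypass.
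\end{nb}

\begin{nb}[Sources of the tools]
Forms like the one in \eqref{W}, and averaging over unit modulations, were studied systematically by Tao \cite{T}. The implication from \eqref{F} to \eqref{W} is Schur's test, which also underlies \cite{COS}. Trading a little regularity for $b'>-1/2$ is a familiar device; see for instance \cite{BGT}. The linear estimate in Section \ref{sec:base} is the Stein--Tomas--Strichartz estimate in Greenleaf's form \cite{Gr,S}. The bilinear one is proved by Bourgain's argument \cite{B}; for the Zakharov-Kuznetsov symbol see \cite[Section 2]{HK}. We include proofs of both.
\end{nb}

Section \ref{sec:ind} proves Lemma \ref{lem:reduction} and the two induction theorems, and Section \ref{sec:base} proves Theorem \ref{thm:base}. The applications follow in Sections \ref{sec:kdv}--\ref{sec:nls}.

\section{Proof of the induction results}\label{sec:ind}

\begin{proof}[Proof of Lemma \ref{lem:reduction}]
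On each region in \eqref{F}, Cauchy-Schwarz bounds the integral in \eqref{W} by
\[
\Big(\int_{\Gamma^\sigma}\cM_1\one_{|\Phi-\alpha|<1}\prod_{j\in A}f_j^2\Big)^{\frac12}
\Big(\int_{\Gamma^\sigma}\cM_2\one_{|\Phi-\alpha|<1}\prod_{j\notin A}f_j^2\Big)^{\frac12}\lesssim\prod_{j=0}^k\|f_j\|_{L^2}.
\]
This proves the first assertion.

Now assume \eqref{W} and let $(s,\epsilon)$ be admissible. Choose $0<\delta<1$ with $(s-\delta,\epsilon+\delta)$ admissible, and put $\gamma=\delta/\ell$. On $\Gamma^0$,
\[
\jap{\Phi}^\gamma K_{s,\epsilon}\lesssim K_{s,\epsilon}\prod_{j=1}^k\jap{\xi_j}^\delta=K_{s-\delta,\epsilon+\delta}.
\]
Applying \eqref{W} to the last kernel on $O(1)$ windows, we obtain
\begin{equation}\label{eq:gain}
\int_{\Gamma^0}K_{s,\epsilon}\one_{|\Phi-\alpha|\le k+1}\prod_{j=0}^kf_j\lesssim\jap{\alpha}^{-\gamma}\prod_{j=0}^k\|f_j\|_{L^2}.
\end{equation}

Take $b=\frac12+\frac\gamma4$ and $b'=-\frac12+\frac\gamma2$, and let $\lambda_j$ denote the time frequency of $e^{itL(D)}u_j$. By duality and Plancherel, \eqref{eq:multi} follows if
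\[
I:=\int_{\Gamma^0}K_{s,\epsilon}\int_{\sum\iota_j\lambda_j=\Phi}\ \prod_{j=0}^kF_j(\lambda_j,\xi_j)\lesssim1
\]
for all $F_j\ge0$ with $\|\jap{\lambda}^{-b'}F_0\|_{L^2}\le1$ and $\|\jap{\lambda}^bF_j\|_{L^2}\le1$, $j\ge1$.

For $\nu\in\Z$, set $f_{j,\nu}(\xi)=\|F_j(\cdot,\xi)\|_{L^2(\nu,\nu+1)}$. Consider the part of the inner integral where $\lambda_j\in[\nu_j,\nu_j+1)$ for all $j$. It vanishes unless $|\Phi-\alpha|\le k+1$, where $\alpha=\sum\iota_j\nu_j$. It is at most $\prod f_{j,\nu_j}(\xi_j)$, by Young's inequality and the embedding $L^2\subset L^1$ on a unit interval. Hence \eqref{eq:gain} gives
\[
I\lesssim\sum_{\nu_0,\dots,\nu_k}\jap{\alpha}^{-\gamma}\prod_{j=0}^k\|f_{j,\nu_j}\|_{L^2}.
\]
We sum first in $\nu_0$. By Cauchy-Schwarz, uniformly in the other indices,
\[
\Big(\sum_{\nu_0}\jap{\alpha}^{-\gamma}\|f_{0,\nu_0}\|_{L^2}\Big)^2
\lesssim\sum_{\nu_0}\jap{\alpha}^{-2\gamma}\jap{\nu_0}^{\gamma-1}
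\le\sum_{\nu_0}\big(\jap{\alpha}^{-1-\gamma}+\jap{\nu_0}^{-1-\gamma}\big)\lesssim1.
\]
Finally, $\sum_\nu\|f_{j,\nu}\|_{L^2}\lesssim1$ for $j\ge1$, since $b>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
Let $(s,\epsilon)$ be admissible at order $k$. For $\beta\ge s$, define $\tilde s\le s$ by
\[
(k_0-1)(s-\tilde s)=(k-k_0)(\beta-s).
\]
We can choose $\beta>d/2$ so that $(\tilde s,\epsilon)$ is admissible at order $k_0$. If $s>d/2$, take $\beta=s$; then $\tilde s=s$, and $\epsilon_c=\ell-n-1$ at both orders. If $s\le d/2$, the value $\beta=d/2$ gives $(k_0-1)(\tilde s-s_c(k_0,d))=(k-1)(s-s_c(k,d))$, and we increase it slightly.

It is enough to treat one ordering of the inputs, say $|\xi_1|\ge\dots\ge|\xi_k|$. We use the descent that keeps the first $k_0$. Since $\jap{\xi_0}\lesssim\jap{\xi_1}$ on $\Gamma^0$,
\begin{equation}\label{eq:pointk}
K_{s,\epsilon}\lesssim K^\flat_{\tilde s,\epsilon}\,\jap{\xi_{k_0}}^{-(k_0-1)(s-\tilde s)}\prod_{j>k_0}\jap{\xi_j}^{-s}
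\le K^\flat_{\tilde s,\epsilon}\,w,\qquad w:=\prod_{j>k_0}\jap{\xi_j}^{-\beta}\in L^2.
\end{equation}
Freeze the $\xi_j$ with $j>k_0$. Then $\Phi-\Phi^\flat$ is constant, and $(\xi_0,\dots,\xi_{k_0})$ lies in the set $\Gamma^\sigma$ of the descent, where $\sigma=-\sum_{j>k_0}\iota_j\xi_j$ satisfies $|\sigma|\le(k-k_0)|\xi_{k_0}|$. The flexible window estimate therefore bounds the contribution of this ordering to \eqref{W} by a multiple of
\[
\prod_{j=0}^{k_0}\|f_j\|_{L^2}\int w\prod_{j>k_0}f_j(\xi_j)\,d\xi_{k_0+1}\cdots d\xi_k\le\|w\|_{L^2}\prod_{j=0}^k\|f_j\|_{L^2}.
\]

For the assertion about \eqref{F}, keep the regions and the set $A$ of the descent, and use the weights $w^2\cM_1$ and $\cM_2$. The frozen variables are fixed in the second integral of \eqref{F}, and contribute the factor $\|w\|_{L^2}^2$ to the first. By \eqref{eq:pointk}, multiplying a weight by a bounded function makes their geometric mean equal to $K_{s,\epsilon}$. Lemma \ref{lem:reduction} gives the remaining claims.
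\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:d}]
By Lemma \ref{lem:reduction}, we may assume \eqref{W} in dimension $d_0<d$, and need only prove it in dimension $d$. Let $(s,\epsilon)$ be admissible. Since $s_c(k,d)-s_c(k,d_0)=(d-d_0)/2$, there is $\beta>(d-d_0)/2$ such that $(\tilde s,\epsilon)$, with $\tilde s=s-\beta$, is admissible in dimension $d_0$. In particular, $\tilde s>0$.

Write $\xi_j=(\eta_j,\zeta_j)\in\R^{d_0}\times\R^{d-d_0}$. After a finite splitting, we may suppose that $\eta_0$ holds the largest coordinates of $\xi_0$ and that the largest input is, say, $\xi_1$. Then $\jap{\eta_0}\sim\jap{\xi_0}\lesssim\jap{\xi_1}$, so
\[
K_{s,\epsilon}\lesssim K_{\tilde s,\epsilon}\prod_{j=2}^k\jap{\xi_j}^{-\beta}
\lesssim K^\flat_{\tilde s,\epsilon}(\eta_0,\dots,\eta_k)\prod_{j=2}^k\jap{\zeta_j}^{-\beta}.
\]
Freeze all the $\zeta_j$, so that $\Phi-\Phi^\flat$ is again constant, and apply \eqref{W} in the $\eta_j$. With $g_j(\zeta)=\|f_j(\cdot,\zeta)\|_{L^2}$, what remains is
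\[
\int_{\sum\iota_j\zeta_j=0}g_0(\zeta_0)g_1(\zeta_1)\prod_{j=2}^k\frac{g_j(\zeta_j)}{\jap{\zeta_j}^\beta}
\le\|g_0\|_{L^2}\|g_1\|_{L^2}\prod_{j=2}^k\|\jap{\cdot}^{-\beta}g_j\|_{L^1}\lesssim\prod_{j=0}^k\|f_j\|_{L^2}.\qedhere
\]
\end{proof}

\begin{nb}
In this section, homogeneity was used only through $|L(\xi)|\lesssim\jap{\xi}^\ell$. Symbols with lower-order terms are therefore covered, as they are in \cite{CL}.
\end{nb}

\section{Proof of the base case}\label{sec:base}

We assume the hypotheses of Theorem \ref{thm:base}. By Euler's identity, $D^2L(\xi)\xi=(\ell-1)\nabla L(\xi)\ne0$ for $\xi\ne0$, so the Hessian has rank at least one. In both alternatives there is thus $r\in\{1,2\}$ with
\[
\rank D^2L\ge r\ \text{ on }\R^d\setminus\{0\},\qquad p:=k+1\ge2+\frac4r.
\]
Let $B_1=\{|\xi|<2\}$, and $B_N=\{N\le|\xi|<2N\}$ for $N=2,4,8,\dots$. A \emph{wave of frequency $N$} is a function $u=e^{-itL(D)}\phi$ with $\|\phi\|_{L^2}\le1$ and $\hat\phi$ supported in $B_N$. By Cauchy-Schwarz, $|u|\lesssim N^{d/2}$.

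\begin{lem}\label{lem:str}
A wave $u$ of frequency $N\ge2$ satisfies $\|u\|_{L^p(\R^{1+d})}\lesssim N^{\frac d2-\frac{d+\ell}p}$.
\end{lem}

\begin{proof}
By scaling and a finite partition of unity, it suffices to bound $T=e^{-itL(D)}\psi(D)$ from $L^2_x$ to $L^p_{t,x}$, where $\psi$ is real, smooth and supported in a small ball centered in $\{1\le|\xi|\le2\}$. After a rotation, we can write $\xi=(\eta,\zeta)\in\R^r\times\R^{d-r}$ with $D^2_\eta L$ invertible at the center. Within the ball, the function $\varphi_h(\eta)=L(\eta+h,\zeta)-L(\eta,\zeta)$ then satisfies $|\nabla\varphi_h|\gtrsim|h|$, and each of its derivatives is $O(|h|)$. Squaring and integrating by parts $r+1$ times, we find, uniformly in $y$ and $\zeta$,
\begin{align*}
\Big|\int e^{i(y\cdot\eta-tL)}\psi^2\,d\eta\Big|^2
&\le\int\Big|\int e^{-it\varphi_h(\eta)}\psi^2(\eta+h,\zeta)\psi^2(\eta,\zeta)\,d\eta\Big|\,dh\\
&\lesssim\int_{\R^r}\jap{th}^{-r-1}\,dh\lesssim|t|^{-r}.
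\end{align*}
Integration in $\zeta$ and the trivial bound for $|t|\le1$ yield
\begin{equation}\label{eq:decay}
\|e^{-itL(D)}\psi^2(D)\|_{L^1\to L^\infty}\lesssim\jap{t}^{-r/2}.
\end{equation}
By interpolation with the $L^2$ bound, the norm from $L^{p'}$ to $L^p$ is $\lesssim\jap{t}^{-r(1/2-1/p)}\le|t|^{-2/p}$. The Hardy-Littlewood-Sobolev inequality in $t$ now shows that $TT^*$ maps $L^{p'}_{t,x}$ to $L^p_{t,x}$.
\end{proof}

Put $\chi(t)=(\sin t)/t$, so that $\hat\chi=\pi\one_{[-1,1]}$ and $\widehat{\chi^2}(\tau)=\frac\pi2(2-|\tau|)_+\ge\one_{|\tau|<1}$. Put also
\[
\kappa=\frac d2-\frac1{k-1}.
\]
The next inequality controls every frequency interaction.

\begin{lem}[Two waves]\label{lem:two}
If $u$ and $v$ are waves of frequencies $N$ and $R\le N$, then
\[
\iint\chi^2\,|u|^2\,\big(R^{-\kappa}|v|\big)^{k-1}\,dx\,dt\lesssim N^{1-\ell}.
\]
\end{lem}

\begin{proof}
Let $c>0$ be a small constant.

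\smallskip
\noindent\textbf{Case 1.} $R>cN$. By Lemma \ref{lem:str},
\[
\iint\chi^2|u|^{k+1}\lesssim N^{(k-1)\frac d2-\ell}=N^{1-\ell}N^{(k-1)\kappa}.
\]
This also holds for $N=1$, because then $|u|^{k+1}\lesssim|u|^2$, and $\chi\in L^2$. Since $R\sim N$, the same bound holds for $v$, and H\"older's inequality gives the claim.

\smallskip
\noindent\textbf{Case 2.} $R\le cN$. Let $f$ and $g$ be the Fourier transforms of $u(0)$ and $v(0)$. The space-time Fourier transform of $\chi uv$ at $(\tau,\mu)$ is a constant times
\[
\int_{E(\tau,\mu)}f(\mu-\eta)g(\eta)\,d\eta,\qquad E(\tau,\mu)=\{|\eta|<2R:\ |\tau+L(\mu-\eta)+L(\eta)|\le1\},
\]
and it vanishes unless $|\mu|\sim N$. For such $\mu$ and for $|\eta|<2R$,
\[
\nabla_\eta\big(L(\mu-\eta)+L(\eta)\big)=-\nabla L(\mu)+O(RN^{\ell-2}+R^{\ell-1}),\qquad|\nabla L(\mu)|\sim N^{\ell-1}.
\]
If $c$ is small, each line parallel to $\nabla L(\mu)$ therefore meets $E(\tau,\mu)$ in an interval of length $O(N^{1-\ell})$. Thus $|E(\tau,\mu)|\lesssim N^{1-\ell}R^{d-1}$. By Plancherel and Cauchy-Schwarz,
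\[
\|\chi uv\|_{L^2}^2\lesssim N^{1-\ell}R^{d-1}\iiint\one_{E(\tau,\mu)}(\eta)\,|f(\mu-\eta)g(\eta)|^2\,d\tau\,d\mu\,d\eta\lesssim N^{1-\ell}R^{d-1}.
\]
It remains to use $|v|^{k-3}\lesssim R^{(k-3)d/2}$ and $d-1+(k-3)\frac d2=(k-1)\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
Let $(s,\epsilon)$ be admissible, so that $s>0$. As $K_{s,\epsilon}$ increases with $\epsilon$, we may take $\epsilon\ge0$. Normalize $\|f_j\|_{L^2}=1$ and split the integral in \eqref{W} into the blocks $B_{N_0}\times\dots\times B_{N_k}$.

In a block that meets $\Gamma^\sigma$, the two largest $N_j$ are comparable, because $|\sigma|\lesssim\min_{j\ge1}|\xi_j|$. Call them $N=N_{j_1}\sim N_{j_2}$, and let $J$ be the set of the other $k-1$ indices. On the block,
\begin{equation}\label{eq:block}
K_{s,\epsilon}\lesssim N_0^{n+2s+\epsilon}\prod_{j=0}^kN_j^{-s}\lesssim N^{n+\epsilon}\prod_{j\in J}N_j^{-s}.
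\end{equation}

Let $u_j$ be the wave with $\hat u_j(0)=f_j\one_{B_{N_j}}$. Since $f_j\ge0$, we may replace $\one_{|\Phi-\alpha|<1}$ by $\widehat{\chi^2}(\Phi-\alpha)$. Fourier inversion then gives
\[
\int_{\Gamma^\sigma}\one_{|\Phi-\alpha|<1}\prod_{j=0}^kf_j\one_{B_{N_j}}
\lesssim\Big|\iint\chi^2e^{i(t\alpha-x\cdot\sigma)}\prod_{j=0}^ku_j^{(\iota_j)}\,dx\,dt\Big|
\le\iint\chi^2\prod_{j=0}^k|u_j|\,dx\,dt.
\]
The right-hand side no longer involves $\alpha$, $\sigma$ or the signs. By the pointwise inequality
\[
|u_{j_1}u_{j_2}|\prod_{j\in J}N_j^{-\kappa}|u_j|\le\big(|u_{j_1}|^2+|u_{j_2}|^2\big)\sum_{j\in J}\big(N_j^{-\kappa}|u_j|\big)^{k-1}
\]
and Lemma \ref{lem:two}, it is $\lesssim N^{1-\ell}\prod_{j\in J}N_j^\kappa$. Together with \eqref{eq:block}, this bounds the contribution of the block by a multiple of
\[
N^{\epsilon-(\ell-n-1)}\prod_{j\in J}N_j^{\kappa-s}\le N^{\epsilon-(\ell-n-1)}\max\{1,N^{(k-1)(\kappa-s)}\}=N^{\epsilon-\epsilon_c}.
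\]
In the last step we used $\ell-n-1-(k-1)(\kappa-s)=(k-1)(s-s_c)$. There are $O((\log2N)^k)$ blocks for each dyadic $N$, and $\epsilon<\epsilon_c$, so the sum converges.
\end{proof}

\section{Application I: the generalized Korteweg-de Vries equation}\label{sec:kdv}

By Lemma \ref{lem:reduction}, each application reduces to checking the hypotheses of Theorem \ref{thm:base}. This can be done for all orders and dimensions directly.

\begin{proof}[Proof of Theorem \ref{thm:gkdv}]
Here $L(\xi)=-\xi^3$ and $|m|\lesssim|\xi_0|$, so $\ell=3$ and $n=1$. The derivative $L'$ vanishes only at the origin, and $k\ge5$ gives $s_c(k,1)\ge0$. The first alternative of Theorem \ref{thm:base} applies.
\end{proof}

\section{Application II: the generalized Zakharov-Kuznetsov equation}\label{sec:zk}

\begin{proof}[Proof of Theorem \ref{thm:gzk}]
Write $\xi=(\eta,\zeta)\in\R\times\R^{d-1}$. Then $L=-\eta(\eta^2+|\zeta|^2)$ and $|m|\lesssim|\xi_0|$, so $\ell=3$, $n=1$ and $s_c(k,d)\ge0$. Since $|\partial_\eta L|\ge|\xi|^2$, the first alternative of Theorem \ref{thm:base} covers $k\ge5$. For $d\ge3$, consider
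\[
D^2L=-2\begin{pmatrix}3\eta&\zeta^T\\ \zeta&\eta I_{d-1}\end{pmatrix}.
\]
Its rank is at least $d-1\ge2$ if $\eta\ne0$, and equals $2$ if $\eta=0$ and $\zeta\ne0$. The second alternative then covers all $k\ge3$.
\end{proof}

\begin{nb}
Theorem \ref{thm:gzk} also holds for $d=2$ and $k=4$. This case is not treated in \cite{CL}; for its well-posedness see \cite{G2}. The symmetrization of Gr\"unrock and Herr \cite{GH} reads $-2L=(\eta+\zeta/\sqrt3)^3+(\eta-\zeta/\sqrt3)^3$. In suitable coordinates, the kernel of $e^{-itL(D)}$ is therefore a product of two Airy kernels, and is $O(|t|^{-2/3})$. So \eqref{eq:decay} holds with $r=4/3$, which allows $p=5$. The rank was used only to prove \eqref{eq:decay}.
\end{nb}

\section{Application III: the nonlinear Schr\"odinger equation}\label{sec:nls}

\begin{proof}[Proof of Theorem \ref{thm:nls}]
Now $L(\xi)=|\xi|^2$ and $m$ is constant, so $\ell=2$ and $n=0$. We have $\nabla L=2\xi$, $\rank D^2L=d\ge2$ and $s_c(k,d)\ge\frac d2-1\ge0$. The second alternative of Theorem \ref{thm:base} applies, whatever the number of conjugates.
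\end{proof}

\end{document}
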